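# A short proof of the Caprace–Reid–Willis theorem on the centraliser lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-discrete, compactly generated, topologically simple, totally disconnected locally compact group. Caprace, Reid and Willis proved that $G$ has no non-trivial virtually soluble locally normal subgroup. They also proved that the Stone space of its centraliser lattice is the universal micro-supported $G$-space, and that this space is minimal, is strongly proximal and has a compressible open set. We give a short proof of both results from first principles.

## 1. Introduction

### Definitions

We write *t.d.l.c.* for totally disconnected locally compact Hausdorff. Let $\mathscr S$ be the class of non-discrete, compactly generated, topologically simple t.d.l.c. groups. Subgroups are not assumed closed, and $[x,y]=xyx^{-1}y^{-1}$. A statement holds *for small $x\in H$* if it holds for all $x\in H$ in some neighbourhood of $1$.

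A subgroup $H\le G$ is *locally normal* if $N_G(H)$ is open. Its *quasi-centraliser* is
$$H^\perp=\{g\in G : [g,x]=1\text{ for small }x\in H\}.$$
Write $[H]\le[K]$ if $x\in K$ for small $x\in H$, and let $[H]$ be the class of $H$ under the associated equivalence relation. The *centraliser lattice* $\mathcal{LC}(G)$ is the poset of the classes $[H^\perp]$, with $H$ closed and locally normal.

A *compact $G$-space* is a non-empty compact Hausdorff space $X$ with a continuous action of $G$. A *factor* of $X$ is a compact $G$-space onto which $X$ maps continuously and equivariantly. For $g\in G$ and $Y\subseteq X$ put
$$\operatorname{supp}g=\{x: gx\ne x\},\qquad R(Y)=\{g\in G:\operatorname{supp}g\subseteq Y\}.$$
Supports are open, and $R(Y)$ is a closed subgroup that preserves $Y$. The space $X$ is:

* *micro-supported* if $R(O)$ acts non-trivially for every non-empty proper open set $O$;
* *locally weakly decomposable* if $R(O)$ is non-discrete modulo the kernel of the action, for every non-empty proper clopen set $O$;
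* *minimal* if every orbit is dense;
* *strongly proximal* if the weak-\* orbit closure of every Radon probability measure contains a Dirac mass.

The word "proper" serves only to admit the one-point space, which arises when $\mathcal{LC}(G)$ is trivial. A non-empty set $W\subseteq X$ is *compressible* if every non-empty open set contains a translate of $W$.

### The theorems

**Theorem 1** ([CRW2, Theorem A]). *Let $G$ be a compactly generated, topologically characteristically simple t.d.l.c. group that is neither discrete nor compact.*

1. *No non-trivial element of $G$ has open centraliser.*
2. *Every virtually soluble locally normal subgroup of $G$ is trivial.*

This applies to every $G\in\mathscr S$, since an infinite profinite group is not topologically simple. It is the foundation of the main theorem.

**Theorem 2** ([CRW2, Theorem J]). *Let $G\in\mathscr S$. Then $\mathcal{LC}(G)$ is a Boolean algebra, and its Stone space $\Omega$ has the following properties.*

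1. *The action on $\Omega$ is continuous, minimal, strongly proximal and locally weakly decomposable, and $\Omega$ has a compressible clopen set.*
2. *A compact $G$-space is micro-supported if and only if it is a factor of $\Omega$. Every such space is minimal, strongly proximal and locally weakly decomposable, and has a compressible open set.*

### Previous work

Both theorems are due to Caprace, Reid and Willis, building on their general theory [CRW1]. For $G\in\mathscr S$, Theorem 1(1) is due to Barnea, Ershov and Weigel [BEW, Theorem 4.8]. Wesolek [W] gave another proof of the topologically simple case of Theorem 1, using elementary groups.

In [CRW2], Theorem 2(2) is stated for profinite spaces. Caprace and Le Boudec [CL] extended it to all compact spaces using highly proximal extensions. The papers [CRWe] and [CL] also treat the larger class of robustly monolithic groups, which we do not consider. See [CW, §3.1] for a survey. I know of no earlier proof of either theorem that is simpler than the original.

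### What is new

The contribution is the proof. We establish the dynamical properties directly on an arbitrary micro-supported space, before any lattice is introduced.

| Assertion | Proof in [CRW2] | Proof here |
|---|---|---|
| Theorem 1 | The simple case, then the structure theorem for characteristically simple groups [CM, Corollary D] | A direct argument, taking a minimal intersection twice |
| Minimality | Joins of orbits and the filter of fixed points in the structure lattice | The supports of finitely many generators |
| A compressible set | Invariant partitions, the degree of a minorising action, and minimal normal subgroups | One compact set that meets the conjugacy class of every small non-trivial element |
| Strong proximality | A shortest-word proof of proximality, then the criterion of [M, Proposition VI.1.6] and [BT] | A largest atom can be moved while the rest of the measure stays fixed |
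| Boolean algebra, universality | Quoted from [CRW1] | Proved in Sections 4 and 5, for all compact spaces |

Beyond elementary topology and group theory, we use only van Dantzig's theorem, weak-\* compactness of the space of probability measures, and basic facts about Boolean algebras, including Stone duality. No result from the references is assumed.

Several ideas are inherited. Lemma 3 extends the argument of [BEW]. Three ingredients come from [CRW2]: the product $L$ in Section 2, conjugating until one first leaves a compact open subgroup, and the dense subgroup used in Step 3 below. Maximising atomic mass is a classical device in the study of strong proximality; compare [M, Chapter VI]. Section 4 condenses material from [CRW1], using the Glivenko–Frink argument [F]. Section 5 uses a centraliser identity familiar from Rubin's work [R] and a limit map as in Gleason [G].

## 2. Proof of Theorem 1

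Let $G$ be as in Theorem 1, and fix a compact open subgroup $U$. The open normal subgroups of $U$ form a neighbourhood base at $1$.

Open subgroups are locally normal. So are finite intersections, centralisers, closures and characteristic subgroups of locally normal subgroups. A locally normal subgroup has only finitely many $U$-conjugates.

We use two observations throughout.

**(G)** *If $\Sigma\subseteq G$ generates a dense subgroup, then $G=\langle U,F\rangle$ for some finite non-empty $F\subseteq\Sigma$.*

Indeed, the open subgroups $\langle U,F\rangle$ form a directed family. Their union is open and dense, hence is $G$. So one of them contains a compact generating set.

Thus (G) applies to any $\Sigma\not\subseteq\{1\}$ that is invariant under all topological automorphisms. If $G\in\mathscr S$, invariance under conjugation suffices.

**(N)** *$U$ contains no non-trivial normal subgroup of $G$, and hence no non-trivial conjugacy class of $G$.*

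Otherwise $G$ has a non-trivial compact normal subgroup. Applying (G) to the union of all such subgroups gives $G=UN_1\cdots N_n$ with each $N_i$ compact and normal. But $G$ is not compact.

Call a locally normal subgroup $L$ *germ-normal* if, for each $g\in G$, we have $gxg^{-1}\in L$ for small $x\in L$. Open subgroups are germ-normal, and so are finite intersections of germ-normal subgroups.

**Lemma 3.** *Every non-discrete germ-normal subgroup has trivial centre.*

*Proof.* Otherwise (G) gives $G=\langle U,z_1,\dots,z_n\rangle$, where each $z_i$ lies in the centre of a non-discrete germ-normal subgroup $L_i$. Among the intersections of one or more of the $L_i$, choose a minimal non-discrete one, $D$.

Each $z_i$ commutes with small $x\in D$. This is clear if $D\le L_i$. If not, then $D\cap L_i$ is discrete. For small $x\in D$, the commutator
$$[z_i,x]=(z_ixz_i^{-1})\,x^{-1}=z_i\,(xz_i^{-1}x^{-1})$$
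lies in $D$ by the first expression and in $L_i$ by the second. It tends to $1$ with $x$, so it equals $1$ for small $x\in D$.

Let $E$ be the intersection of the finitely many $U$-conjugates of $D$. Since $D$ is germ-normal, $E$ contains all small $x\in D$ and so is non-discrete. For a sufficiently small open normal subgroup $V$ of $U$, the non-trivial group $E\cap V$ is normalised by $U$ and centralised by every $z_i$. This contradicts (N). ∎

*Proof of Theorem 1.* (1) If $C_G(z)$ is open, it is a non-discrete germ-normal subgroup with $z$ in its centre. Hence $z=1$.

By continuity of conjugation, every element of a discrete locally normal subgroup has open centraliser. Therefore:

**(D)** *Every non-trivial locally normal subgroup is non-discrete.*

(2) Suppose first that non-trivial abelian locally normal subgroups exist. By (G), $G=\langle U,A_1,\dots,A_n\rangle$ for some such subgroups $A_i$. Adding their $U$-conjugates, we may assume that $U$ permutes the $A_i$. Put
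$$V=U\cap\bigcap_i N_G(A_i),\qquad B_i=A_i\cap V,\qquad L=B_1\cdots B_n.$$
The group $V$ is open and normal in $U$. The $B_i$ are normal in $V$, are permuted by $U$, and are non-discrete by (D). So $L$ is a non-discrete normal subgroup of $U$.

If $a\in A_i$, then for small $x\in L$ we have $[a,x]\in A_i\cap V\le L$, and hence $axa^{-1}\in L$. As $U$ and the $A_i$ generate $G$, the group $L$ is germ-normal.

Among the intersections of one or more of the $B_i$, choose a minimal non-trivial one, $Z$. For each $i$, either $Z$ lies in the abelian group $B_i$, or $[Z,B_i]\le Z\cap B_i=1$. So $Z$ is central in $L$, contradicting Lemma 3.

Now let $H$ be virtually soluble and locally normal. Its largest soluble normal subgroup is characteristic and has finite index. That subgroup is trivial, since otherwise the last non-trivial term of its derived series would be abelian and locally normal. Thus $H$ is finite, and $H=1$ by (D). ∎

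## 3. Dynamics of micro-supported actions

From now on $G\in\mathscr S$. Every non-trivial action on a compact $G$-space is faithful, because its kernel is closed and normal.

**Proposition 4.** *Every micro-supported compact $G$-space $X$ is locally weakly decomposable, minimal and strongly proximal, and has a compressible open set.*

*Proof.* We may assume $|X|>1$. Then the action is faithful, and $R(O)\neq1$ for every non-empty open set $O$.

Call an open set *smooth* if its setwise stabiliser is open. Smooth sets form a base. Indeed, if $O$ is open and $x\in O$, continuity gives an open subgroup $V$ and an open set $P\ni x$ with $VP\subseteq O$, and $VP$ is smooth. If $O$ is smooth, then $R(O)$ is locally normal. So (D) gives
$$R(O)\text{ is non-discrete for every non-empty open set }O.\tag{3.1}$$
In particular, $X$ is locally weakly decomposable.

**Step 1: minimality.** Let $O$ be a non-empty invariant open set. Since $X$ is regular, some $g\ne1$ satisfies $\overline{\operatorname{supp}g}\subseteq O$. By (G), $G=\langle U,g_1,\dots,g_n\rangle$ for some conjugates $g_i$ of $g$. The set
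$$Y=U\cdot\bigcup_i\overline{\operatorname{supp}g_i}$$
is a compact subset of $O$. It is preserved by $U$ and by the elements $g_i\in R(Y)$, hence by $G$.

Thus $R(Y)$ is a non-trivial closed normal subgroup, and so equals $G$. This means that $G$ fixes the open set $X\setminus Y$ pointwise, whence $R(X\setminus Y)=1$. Therefore $Y=X$ and $O=X$.

**Step 2: a compressible open set.** Let $S$ be a compact symmetric generating set of $G$, and put
$$K=\{sus^{-1}: s\in S,\ u\in U\}\setminus U.$$
This set is compact and does not contain $1$. Every $u\in U\setminus\{1\}$ has a conjugate in $K$. Indeed, by (N), successive conjugations by suitable elements of $S$ take $u$ out of $U$, and the first conjugate outside $U$ lies in $K$.

Every $k\in K$ moves some point, and $\{(g,x):gx\ne x\}$ is open in $G\times X$. By compactness of $K$, there are non-empty open sets $W_1,\dots,W_n$ such that the support of each $k\in K$ contains one of them. By minimality, there are translates $h_1W_1,\dots,h_nW_n$ with a common point. Let $W$ be their intersection.

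Let $O$ be any non-empty open set. By (3.1) there is $u\ne1$ in $U\cap R(O)$. Choose $g$ with $gug^{-1}\in K$. For some $i$,
$$h_i^{-1}W\subseteq W_i\subseteq\operatorname{supp}(gug^{-1})\subseteq gO.$$
Hence $W$ is compressible.

**Step 3: strong proximality.** Let $\mathcal W$ be the family of all compressible open sets. It is $G$-invariant, and it covers $X$ by Steps 1 and 2.

Let $M$ be the orbit closure of a probability measure. Consider the triples $(t,x,\nu)\in[0,1]\times X\times M$ with $\nu\ge t\delta_x$, that is, with $\nu(f)\ge tf(x)$ for all continuous $f\ge0$. They form a non-empty compact set. Let $m$ be the largest value of $t$ that occurs. We claim that
$$\nu(W)\le m\qquad\text{for all }\nu\in M\text{ and }W\in\mathcal W.\tag{3.2}$$
Fix $x\in X$. For each open neighbourhood $O$ of $x$, choose $g_O$ with $g_OW\subseteq O$. Then $(g_O\nu)(f)\ge\nu(W)\inf_O f$ for all continuous $f\geq0$. So any cluster point $\nu'\in M$ of the net $(g_O\nu)$ satisfies $\nu'\ge\nu(W)\delta_x$. This proves (3.2).

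By the choice of $m$, there is a measure $\rho\ge0$ for which the closed set
$$Y=\{y\in X: m\delta_y+\rho\in M\}$$
is non-empty. By (3.2),
$$\rho(W)=0\qquad\text{whenever }W\in\mathcal W\text{ meets }Y.\tag{3.3}$$

Let $y\in Y$, $W\in\mathcal W$ and $g\in R(W)$. If $y\notin W$, then $gy=y$. If $y\in W$, then $g\rho=\rho$ by (3.3), so
$$m\delta_{gy}+\rho=g(m\delta_y+\rho)\in M.$$
In both cases $gy\in Y$.

The groups $R(W)$, for $W\in\mathcal W$, generate a non-trivial normal subgroup, which is dense. So the closed set $Y$ is $G$-invariant, and $Y=X$ by minimality. Finitely many members of $\mathcal W$ cover $X$, so (3.3) gives $\rho=0$. Hence $m=1$, and $M$ contains a Dirac mass. ∎

## 4. The centraliser lattice

For any subgroup $H$, the subgroup $H^\perp$ is normalised by $N_G(H)$. In particular, it is normalised by $H$, and it is locally normal if $H$ is.

**Lemma 5.** *Let $H$ and $K$ be locally normal. Then $H^\perp=C_G(H)$, and*
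$$H\cap K=1\iff K\le H^\perp.\tag{4.1}$$

*Proof.* For an open subgroup $V$, the group $J=H\cap C_G(H\cap V)$ is locally normal. The group $J\cap V$ is abelian, hence trivial by Theorem 1. So $J=1$ by (D). Taking the union over $V$ gives $H\cap H^\perp=1$, which proves "$\Leftarrow$" in (4.1). Applied to $H^\perp$, it also gives $H^\perp\cap H^{\perp\perp}=1$.

The groups $H$ and $H^\perp\cap N_G(H)$ normalise each other and meet trivially, so they commute. As $N_G(H)$ is open, this shows $H\le H^{\perp\perp}$. Since $H$ normalises $H^\perp$, and $H^\perp$ normalises $H^{\perp\perp}$, we obtain
$$[H,H^\perp]\le H^\perp\cap H^{\perp\perp}=1.$$
Thus $H^\perp=C_G(H)$.

Finally, suppose $H\cap K=1$, and put $V=N_G(H)\cap N_G(K)$. Then $[H\cap V,K\cap V]\le H\cap K=1$, so $H\cap V\le K^\perp=C_G(K)$. Hence $K\le H^\perp$. ∎

**Lemma 6.** *The set $\mathcal B=\{H^\perp: H\text{ locally normal}\}$, ordered by inclusion, is a Boolean algebra with meet $\cap$ and complement $\perp$. The map $A\mapsto[A]$ is a $G$-equivariant isomorphism $\mathcal B\to\mathcal{LC}(G)$.*

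*Proof.* As for centralisers in any group, we have $H^{\perp\perp\perp}=H^\perp$ and $H^\perp\cap K^\perp=\langle H,K\rangle^\perp$. So $\mathcal B$ is closed under intersection, and $\perp$ is an order-reversing involution of it. Hence $\mathcal B$ is a lattice, with least element $1=G^\perp$ and greatest element $G$.

We have $A\cap A^\perp=1$, and applying $\perp$ gives $A^\perp\vee A=G$. For $A,B,C\in\mathcal B$, (4.1) gives
$$A\cap B\le C\iff A\cap B\cap C^\perp=1\iff B\le(A\cap C^\perp)^\perp.$$
So $A\cap(B_1\vee B_2)\le C$ if and only if both $A\cap B_1\le C$ and $A\cap B_2\le C$. This is the distributive law.

The map $A\mapsto[A]$ is equivariant and order-preserving. Its image is $\mathcal{LC}(G)$, because $C_G(H)=C_G(\overline H)$. If $[A]\le[B]$, then $B^\perp\le A^\perp$ by the definition of $\perp$, and so $A\le B$. ∎

## 5. Proof of Theorem 2

By Lemma 6, $\Omega$ is the space of ultrafilters of $\mathcal B$. Its clopen sets are the sets $\Omega_A=\{\omega:A\in\omega\}$ for $A\in\mathcal B$. The stabiliser of $\Omega_A$ is the open subgroup $N_G(A)$, so the action is continuous.

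**Part (1).** We show that $\Omega$ is micro-supported, and may assume $|\Omega|>1$. Then $\mathcal B$ contains a closed subgroup other than $1$ and $G$. This subgroup is not normal, so the action is non-trivial, hence faithful.

Each $A\in\mathcal B$ centralises every $B\in\mathcal B$ with $B\le A^\perp$. So $A$ preserves every clopen subset of $\Omega_{A^\perp}=\Omega\setminus\Omega_A$, and therefore fixes this set pointwise. Thus $A\le R(\Omega_A)$, and $\Omega$ is micro-supported.

Proposition 4 now gives (1), since any non-empty clopen subset of a compressible open set is compressible.

**Part (2).** By Proposition 4, only the equivalence remains. Let $X$ be a compact $G$-space. We may assume $|X|>1$.

Suppose $\pi:\Omega\to X$ is a factor map. Then $X$ is minimal, so the action on $X$ is non-trivial, hence faithful. For a non-empty open set $O\subseteq X$ we have $1\ne R(\pi^{-1}O)\le R(O)$. So $X$ is micro-supported.

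Conversely, suppose $X$ is micro-supported, so that the action is again faithful. For an open set $O$ put $O^*=X\setminus\overline O$. Then
$$C_G(R(O))=R(O^*).\tag{5.1}$$
The inclusion $\supseteq$ holds because elements with disjoint supports commute. If $g\notin R(O^*)$, then the open set $\operatorname{supp}g$ meets $O$. So there is a non-empty open set $P\subseteq O$ with $gP\cap P=\varnothing$. Then $g$ commutes with no non-trivial element of $R(P)$. This proves (5.1).

The regular open sets, those with $O=O^{**}$, form a Boolean algebra with meet $\cap$ and complement $*$. Let $\mathcal A$ be the $G$-invariant subalgebra of smooth regular open sets. It is a base of $X$, because smooth sets $P$ form a base and $P\subseteq P^{**}\subseteq\overline P$.

For $O\in\mathcal A$, (5.1) gives $R(O)=C_G(R(O^*))\in\mathcal B$. The map $R:\mathcal A\to\mathcal B$ is equivariant and preserves intersections and complements. It is injective, since $R(O)=1$ only for $O=\varnothing$. By Stone duality, $\Omega$ maps continuously and equivariantly onto the Stone space $\widetilde X$ of $\mathcal A$.

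If $X$ is profinite, as in [CRW2], we can use the clopen sets in place of $\mathcal A$. Then $\widetilde X=X$ and the proof is complete.

In general, let $p$ be an ultrafilter of $\mathcal A$. By compactness there is a point $x\in\bigcap_{O\in p}\overline O$. Every $P\in\mathcal A$ containing $x$ belongs to $p$, since $x\notin\overline{P^*}$. As $X$ is Hausdorff, $x$ is unique; call it $\lambda(p)$.

The map $\lambda:\widetilde X\to X$ is equivariant. It is continuous, because for $x\in P\in\mathcal A$ it sends the neighbourhood $\{q:P\in q\}$ of $p$ into $\overline P$. It is surjective, because any ultrafilter containing $\{P\in\mathcal A:y\in P\}$ is sent to $y$. Hence $X$ is a factor of $\Omega$. ∎
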